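# A two-term Weyl law and sharp uniqueness for resonances of one-dimensional Stark operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nonzero compactly supported $V\in L^1(\mathbb R)$, the operator $-d^2/dx^2+x+V$ has $\frac4{3\pi}r^{3/2}-\frac a{2\pi}r^{1/2}+o(r^{1/2})$ resonances of modulus at most $r$, where $a=\min\operatorname{supp}V$. The remainder is optimal. The leading term persists for integrable potentials that decay faster than every $e^{-c|x|^{3/2}}$ at $-\infty$, and this threshold is sharp. Two different compactly supported potentials have only $O(r^{1/2})$ common resonances, which is also sharp.

## 1. Introduction and results

Let $H_0=-d^2/dx^2+x$ on $L^2(\mathbb R)$. For $\operatorname{Im}\lambda>0$ put
$$D(\lambda)=D_V(\lambda)=\det\big(I+|V|^{1/2}(H_0-\lambda)^{-1}V^{1/2}\big),\qquad V=|V|^{1/2}V^{1/2}.$$
For the potentials considered here, $D$ extends to an entire function. Its zeros are the *resonances* of $H_0+V$. Let $N(r)=N_V(r)$ be their number in $|\lambda|\le r$. Zeros are always counted with multiplicity. Potentials may be complex unless stated otherwise.

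### Previous results

For real $V\in L^2$ supported in $[0,\gamma]$, Korotyaev [K1] proved that $|D(\lambda)|\le Ce^{\frac43|\lambda|^{3/2}}$, that $N(r)=O(r^{3/2})$, and that the set of all resonances determines $V$. If also $V$ is absolutely continuous on $(0,\gamma)$ and $V(0)\ne0$, he showed that $D$ has order $3/2$ and type $4/3$, and that $\limsup N(r)/r^{3/2}>0$.

The best counting result I know is in the sequel [K2]. It gives $N(r)\sim\frac4{3\pi}r^{3/2}$ when, in the closed upper half-plane,
$$\int_0^\gamma e^{2ikx}V(x)\,dx=C_p(-2ik)^{-p}+O(|k|^{-\nu}),\qquad C_p\neq0,\quad \tfrac12<p<1,\quad \nu>p.$$
For this class [K2] also gives the finer asymptotics of individual resonances. The hypothesis forces $V$ to be unbounded near $0$, so it covers no bounded potential. Neither paper gives a lower bound of order $r^{3/2}$ for any $V\in C_c^\infty(\mathbb R)$.

Froese and Herbst [FH] treat a different regime, weak field and bounded energy. They find resonances near the rays $\arg\lambda=0$ and $\arg\lambda=-2\pi/3$, and near the zeros of a reflection coefficient.

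### New results

For $0<\delta<\pi/6$, let $N_0(r)$ and $N_1(r)$ count the resonances with $|\lambda|\le r$ in the sectors $|\arg\lambda|<\delta$ and $|\arg\lambda+2\pi/3|<\delta$, respectively.

**Theorem 1.** (a) Let $V\in L^1(\mathbb R)$ be nonzero and compactly supported, and let $a=\min\operatorname{supp}V$. Then
$$N(r)=\frac4{3\pi}r^{3/2}-\frac a{2\pi}r^{1/2}+o(r^{1/2}).$$
More precisely, for every $\delta$,
$$N_0(r)=\frac2{3\pi}r^{3/2}-\frac a\pi r^{1/2}+o(r^{1/2}),\qquad N_1(r)=\frac2{3\pi}r^{3/2}+\frac a{2\pi}r^{1/2}+o(r^{1/2}),$$
and $N(r)-N_0(r)-N_1(r)=o(r^{1/2})$.

(b) For every positive function $\varepsilon(r)\to0$ there is a real $V\in C_c^\infty(\mathbb R)$ with $a=0$ for which $N(r)-\frac4{3\pi}r^{3/2}$ is not $O(\varepsilon(r)r^{1/2})$.

Thus the resonances, ordered by modulus, satisfy $|\lambda_n|=(3\pi n/4)^{2/3}+a/4+o(1)$.

For $c>0$ let $\mathcal V_c$ be the Banach space with norm
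$$\|V\|_{\mathcal V_c}=\int_{\mathbb R}|V(x)|e^{c\,x_-^{3/2}}dx,\qquad x_-=\max(-x,0).$$

**Theorem 2.** (a) Let $V\ne0$ belong to $\mathcal V_c$ for every $c>0$. Then $D$ has order $3/2$ and type $4/3$, and
$$N(r)\sim\frac4{3\pi}r^{3/2},\qquad N_0(r)\sim N_1(r)\sim\frac2{3\pi}r^{3/2}.$$

(b) For every $c>0$ there is a real $V\in\mathcal V_c$ with $\limsup N(r)/r^{3/2}>\frac4{3\pi}$.

**Theorem 3.** (a) Two different compactly supported integrable potentials have $O(r^{1/2})$ common resonances in $|\lambda|\le r$. Their common resonances outside any sector $|\arg\lambda|<\delta$ satisfy $\sum(1+|\lambda|)^{-1/2}<\infty$.

(b) Let $V\neq 0$ be real, integrable and compactly supported, and let $I$ be an interval of length $L$. There are real nonzero $Q\in L^2(I)$ of arbitrarily small norm such that $V$ and $V+Q$ have at least $\frac L\pi r^{1/2}-O(1)$ common resonances in $|\lambda|\le r$.

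So any set of resonances whose counting function satisfies $\limsup n(r)/r^{1/2}=\infty$ determines a compactly supported potential, with no prior knowledge of its support. By (b), $\infty$ cannot be replaced by a finite constant.

Without regularity assumptions the reflection coefficient need not have high-energy asymptotics, and its zeros may cluster. We use only its exponential size, found in Section 4 by a local Borg–Marchenko argument. The main new step is Proposition 7, which counts zeros from this weak information.

## 2. Jost solutions

Write $[f,g]=fg'-f'g$, and set
$$u=\sqrt\pi\,\mathrm{Ai}(x-\lambda),\qquad e_\pm=\sqrt\pi\,(\mathrm{Bi}\pm i\mathrm{Ai})(x-\lambda)=2\sqrt\pi\,e^{\pm i\pi/6}\mathrm{Ai}\big(e^{\pm2\pi i/3}(x-\lambda)\big).$$
Then $e_+-e_-=2iu$ and $[u,e_\pm]=1$. For the facts about Airy functions used here see [DLMF, §§9.2, 9.7, 9.9]. Put
$$\sigma(x)=\tfrac23\operatorname{Re}(x-\lambda)^{3/2},\qquad p(x)=(1+|x-\lambda|)^{-1/4},$$
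using the principal branch. Note that $\sigma'(x)=\operatorname{Re}(x-\lambda)^{1/2}\ge0$. The Airy asymptotics give
$$|u|\le Cpe^{-\sigma}\quad(\lambda\in\mathbb C),\qquad |e_\pm|\le Cpe^{\sigma}\quad(\pm\operatorname{Im}\lambda\ge0).\tag{2.1}$$
The kernel $K(x,y)=u(x)e_\pm(y)-e_\pm(x)u(y)$ does not depend on the sign. Hence, for all $\lambda$,
$$|K(x,y)|\le Cp(x)p(y)e^{|\sigma(x)-\sigma(y)|}.$$

Let $V\in\mathcal V_c$. Define solutions of $-y''+(x+V)y=\lambda y$ by
$$\varphi(x)=u(x)+\int_x^\infty K(x,y)V(y)\varphi(y)\,dy,\qquad \psi_\pm(x)=e_\pm(x)-\int_{-\infty}^xK(x,y)V(y)\psi_\pm(y)\,dy.$$
Put $\eta(\lambda)=\int|V|p^2dx$. It is bounded and tends to $0$ as $|\lambda|\to\infty$. Since $\sigma$ is nondecreasing, Volterra iteration gives
$$|\varphi-u|\le C\eta pe^{-\sigma}\quad(\lambda\in\mathbb C),\qquad|\psi_\pm-e_\pm|\le C\eta pe^\sigma\quad(\pm\operatorname{Im}\lambda\ge0).\tag{2.2}$$
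The function $\varphi$ is entire in $\lambda$. Each $\psi_\pm$ is holomorphic in its half-plane and continuous up to the boundary.

Define
$$D_\pm=1+\int e_\pm V\varphi\,dx,\qquad B=D_+-D_-=2i\int uV\varphi\,dx.$$
Locally uniformly in $\lambda$, the integrands are bounded by $C|V|\exp(Cx_-^{1/2})$. Thus $D_\pm$ are entire. By the iteration series they depend continuously on $V\in\mathcal V_c$, locally uniformly in $\lambda$.

We have $D=D_+$, a formula of Jost–Pais type. Indeed, the free resolvent has kernel $R_0(x,y)=e_+(\min(x,y))\,u(\max(x,y))$. For $x_1<\dots<x_n$, row reduction gives
$$\det\big(R_0(x_i,x_j)\big)=e_+(x_1)K(x_1,x_2)\cdots K(x_{n-1},x_n)u(x_n).$$
So the Fredholm series for $D$ is the iteration series for $D_+$.

By (2.1) and (2.2),
$$D_\pm\to1\quad(|\lambda|\to\infty,\ \pm\operatorname{Im}\lambda\ge0),\qquad|B|\le C\int|V|e^{-2\sigma}dx.\tag{2.3}$$

**Lemma 4.** If $B\equiv0$, then $V=0$.

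*Proof.* By (2.3) and Liouville's theorem, $D_+=D_-\equiv1$. Hence
$$\int_{\mathbb R}K(x,y)V(y)\varphi(y)\,dy=(D_+-1)u(x)-\frac B{2i}e_+(x)=0.$$
For real $\lambda$, both $\varphi$ and $(\psi_+-\psi_-)/2i$ therefore solve $f=u-\int_{-\infty}^xKVf$. Both are bounded on left half-lines, so they coincide.

It follows that, for fixed $x$, the two functions $\varphi e_\pm-u\psi_\pm$ agree for real $\lambda$. They are $O(p^2)$ in their respective half-planes. By the theorems of Morera and Liouville they vanish.

Take $\lambda=i$. Then $u$ and $e_+$ have no real zeros, so $\varphi=gu$ and $\psi_+=ge_+$ for a single function $g$. Since $g^2=[\varphi,\psi_+]$ is constant, $\varphi$ is a constant multiple of $u$. The multiple is nonzero by the equation defining $\varphi$. Hence $V=0$. ∎

For $\operatorname{Im}\lambda\le0$ write $\lambda=k^2$ with $-\pi/2\le\arg k\le0$, and set
$$E=e^{4ik^3/3},\qquad F=B/E.$$
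Then
$$|E|=e^{-2\sigma(0)},\qquad D=D_-+EF,\qquad|F|\le C\int|V(x)|e^{2\sigma(0)-2\sigma(x)}dx.\tag{2.4}$$

## 3. Proof of Theorem 2(a)

For every $\varepsilon>0$, Young's inequality gives
$$\sigma(0)-\sigma(x)\le x_-(x_-+|\lambda|)^{1/2}\le\varepsilon|\lambda|^{3/2}+C_\varepsilon x_-^{3/2}.$$
By (2.4), $\log^+|F|=o(|\lambda|^{3/2})$ in the closed lower half-plane. By Lemma 4, $F\not\equiv0$. Carleman's formula [Bo, §1.2], with its nonnegative sum over zeros discarded, gives
$$\frac1{\pi r}\int_{-\pi}^0\log|F(re^{i\theta})|\,|\sin\theta|\,d\theta\ \ge\ -\frac1{2\pi}\int_1^r\frac{\log^+|F(t)F(-t)|}{t^2}dt-O(1)=-o(r^{1/2}).$$
Therefore
$$\int_{-\pi}^0\big|\log|F(re^{i\theta})|\big|\,|\sin\theta|\,d\theta=o(r^{3/2}).$$
In particular $r^{-3/2}\log|F(rw)|\to0$ locally in measure in $\operatorname{Im}w<0$.

By (2.3) and (2.4), the subharmonic functions $v_r(w)=r^{-3/2}\log|D(rw)|$ converge locally in measure to
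$$h(te^{i\theta})=\begin{cases}\frac43t^{3/2}|\sin\frac{3\theta}2|,&-2\pi/3\le\theta\le0,\\0,&\text{otherwise.}\end{cases}$$
Also
$$\log|D(\lambda)|\le h(\lambda)+o(|\lambda|^{3/2}).\tag{3.1}$$
These two facts give the order and the type.

A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [H, Theorem 4.1.9]. Hence $v_r\to h$ in $L^1_{\rm loc}$, and the rescaled zero-counting measures $\frac1{2\pi}\Delta v_r$ converge weakly to $\frac1{2\pi}\Delta h$.

The function $h$ is harmonic off the two rays, and its normal derivative jumps by $2t^{1/2}$ across each. So the limit measure is $\pi^{-1}t^{1/2}dt$ on each ray. Each ray has mass $2/(3\pi)$ in the unit disc, and the boundaries of the disc and of the sectors have mass zero. ∎

## 4. Compactly supported potentials

Let $V$ have compact support. Then $\psi:=\psi_+$ is entire in $\lambda$. Differentiating Wronskians shows that $[\varphi,e_\pm]=D_\pm$ and $[\varphi,u]=B/2i$ to the left of the support. In particular $D=[\varphi,\psi]$. This equals $[u,\psi]$ to the right of the support, so
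$$D=1+\int uV\psi\,dx.\tag{4.1}$$

For $|\arg k|\le\pi/4$ and $k\to\infty$, locally uniformly in $x$,
$$e_\pm(x,k^2)=e^{\pm i\pi/4}k^{-1/2}e^{\pm i(2k^3/3-kx)}\big(1+O(1/k)\big).\tag{4.2}$$
Since $2iK(x,y)=e_+(x)e_-(y)-e_-(x)e_+(y)$, we get $|K(x,y)|\le C|k|^{-1}e^{|\operatorname{Im}k||x-y|}$ on compact sets. Put $\nu(k)=e^{i\pi/4}k^{-1/2}e^{2ik^3/3}$, so that $\nu^2=iE/k$. In the same sector, iteration gives
$$|\psi/\nu|\le Ce^{C|\operatorname{Im}k|},\qquad\text{and}\qquad \psi/\nu=e^{-ikx}\big(1+O(1/k)\big)\ \text{ if }\operatorname{Im}k\ge-1.\tag{4.3}$$
These estimates are uniform when $x$ and $\operatorname{supp}V$ lie in a fixed bounded interval and $\|V\|_{L^1}$ is bounded.

On each ray with $-\pi/2<\arg k<0$, (2.2) and the asymptotics of Ai give
$$2i\varphi/\nu=e^{-ikx}\big(1+O(1/k)\big).\tag{4.4}$$

**Lemma 5.** Let $V_1\ne V_2$ be integrable and compactly supported. Let $[a,b]$ be the convex hull of $\operatorname{supp}(V_1-V_2)$, and put
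$$\Phi=[\varphi_1,\varphi_2]\big|_{x=a},\qquad\Psi=[\psi_1,\psi_2]\big|_{x=b}.$$
Then, for $k=Re^{i\theta}$ and $R\to\infty$,
$$\log|\Phi(k^2)/E|=2a\operatorname{Im}k+o(R)\quad\text{for a.e. }\theta\in(-\pi/2,0),$$
$$\log|\Psi(k^2)/E|=2b\operatorname{Im}k+o(R)\quad\text{for a.e. }\theta\in(0,\pi/4).$$

*Proof.* We adapt Bennewitz's proof [Be] of Simon's local Borg–Marchenko theorem [S].

Let $(y_j,x_0)$ be $(\varphi_j,a)$ in the first case and $(\psi_j,b)$ in the second. Let $c_j,s_j$ be the solutions for $V_j$ with Cauchy data $(1,0)$ and $(0,1)$ at $x_0$. Write
$$\chi_j=y_j/y_j(x_0)=c_j+m_js_j.$$
Fix $x\in(a,b)$ and put $d=|x-x_0|$. On the rays in question, (4.3) and (4.4) give $\chi_j(x)=O(e^{-d|\operatorname{Im}k|})$. The standard asymptotics of solutions on a finite interval give $|s_j(x)|\sim e^{d|\operatorname{Im}k|}/(2R)$.

The function $f_x(k)=(s_1c_2-s_2c_1)(x,k^2)$ is even and entire, has exponential type $\tau_x\le2d$, and tends to $0$ along the real axis. On our rays,
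$$(m_1-m_2)s_1s_2=f_x-(s_1\chi_2-s_2\chi_1)=f_x+O(1/R).\tag{4.5}$$

Suppose $f_x\not\equiv0$. Then $\tau_x>0$, because a function of type zero that is bounded on $\mathbb R$ is constant. The Ahlfors–Heins theorem [Bo, §7.2] implies that a nonzero even entire function $f$ of exponential type $\tau$, bounded on $\mathbb R$, satisfies $R^{-1}\log|f(Re^{i\theta})|\to\tau|\sin\theta|$ for a.e. $\theta$. By (4.5), on almost every ray,
$$\log|m_1-m_2|=(\tau_x-2d)|\operatorname{Im}k|+o(R).$$
The left side does not involve $x$. So the number $\tau_x-2d\in[-2d,0]$ is the same for all $x$ with $f_x\not\equiv0$.

Such $x$ exist arbitrarily close to $x_0$. Otherwise, for fixed $k$, we would have $s_1/c_1=s_2/c_2$ near $x_0$ in $(a,b)$. Differentiation gives $c_1^{-2}=c_2^{-2}$, hence $c_1=c_2$ and $V_1=V_2$ a.e. there. This contradicts the definition of $[a,b]$.

Letting $d\to0$ shows that the common number is $0$. The lemma now follows from $[y_1,y_2](x_0)=y_1(x_0)y_2(x_0)(m_2-m_1)$, (4.3) and (4.4). ∎

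## 5. Counting the zeros of $A+e^{iz}G$

We use Landau's factorization (cf. [T, §3.9]). Suppose $g$ is holomorphic on $|z-z_0|\le4\rho$, $g(z_0)\neq0$, and $|g|\le e^M|g(z_0)|$ there, with $M\ge1$. Let $z_1,\dots,z_n$ be its zeros in $|z-z_0|\le2\rho$. Then
$$n\le\frac M{\log2},\qquad g(z)=g(z_0)e^{\ell(z)}\prod_{j=1}^n\frac{z-z_j}{z_0-z_j},\qquad|\ell|+\rho|\ell'|\le CM\ \text{ on }|z-z_0|\le\rho.\tag{5.1}$$
The first bound is Jensen's. The product has modulus at least $1$ on $|z-z_0|=4\rho$, so the maximum principle gives $\operatorname{Re}\ell\le M$ on $|z-z_0|\le 2\rho$. The Borel–Carathéodory inequality then gives the last bound.

Consequently, the total variation of $\arg g$, away from zeros, along a segment or circular arc in $|z-z_0|\le\rho$ is at most $CM$. These constants are absolute.

**Lemma 6.** Let $g$ be holomorphic for large $|z|$ in an open sector, and bounded at infinity in each closed subsector. Fix $\kappa>0$, and call $\theta$ *good* if $\log|g(te^{i\theta})|=o(t^\kappa)$. Suppose almost every $\theta$ is good. Then, between a large fixed radius and radius $t$, $g$ has $o(t^\kappa)$ zeros in each closed subsector, and $\arg g$ changes by $o(t^\kappa)$ along each good ray.

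*Proof.* Cover the part $1/2\le|z|\le1$ of a closed subsector by finitely many discs centred on good rays, whose fourfold enlargements lie in the open sector. Dilate by $t$ and apply (5.1) with $M=o(t^\kappa)$. Then sum over dyadic scales. ∎

**Proposition 7.** Let $A,G$ be holomorphic for large $|z|$ in $|\arg z|<\pi/4$. Assume:

1. $|A|+|G|\le C\exp(C|z|^{1/3}|\arg z|)$.
2. $A\to1$ as $z\to\infty$ with $\arg z\ge-|z|^{-1/3}$.
3. $G$ is bounded on $\arg z\le-\delta$ for each $\delta>0$, and $\log|G(te^{i\theta})|=o(t^{1/3})$ for a.e. $\theta\in(-\pi/4,0)$.

Let $f=A+e^{iz}G$. For $0<\delta<\pi/4$, let $n_\delta(t)$ count the zeros of $f$ in $|\arg z|<\delta$, $t_0<|z|\le t$, where $t_0$ is large and fixed. Then:

(a) $n_\delta(t)=\dfrac t{2\pi}+o(t^{1/3})$.

(b) For each $\varepsilon>0$, the disc $|z-t|<\varepsilon t^{2/3}$ contains a zero of $f$ for all large real $t$.

*Proof.* **Step 1: reduction to small angles.** By conditions 1 and 2,
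$$f\to1\quad\text{as }z\to\infty\text{ with }\arg z\ge|z|^{-1/2}.\tag{5.2}$$
On $\arg z\le-\delta$ we have $e^{-iz}f=G+O(e^{-c_\delta|z|})$. So Lemma 6 applies to $e^{-iz}f$ in the lower sector, with $\kappa=1/3$ and the same good rays as $G$. In particular $n_\delta-n_{\delta'}=o(t^{1/3})$ for any $\delta,\delta'$.

It therefore suffices to prove that, when $\delta<1/100$ and $-\delta$ is good,
$$|n_\delta(t)-t/2\pi|\le C\delta t^{1/3}\quad\text{for }t\ge t(\delta).\tag{5.3}$$
Here and in Steps 2 and 3, constants are independent of $\delta$, and $t$ is large depending on $\delta$.

**Step 2: choice of a circle.** Take $z_0=te^{-i\delta}$ and $\rho=3\delta t$. The disc $|z-z_0|\le4\rho$ lies in $|\arg z|\le20\delta$, $|z|\le2t$. Thus (5.1) applies to $G$ with
$$M=C_0\delta t^{1/3}.$$
The disc $|z-z_0|\le\rho$ contains every arc $\Gamma_s=\{se^{i\theta}:|\theta|\le\delta\}$ with $|s-t|\le\delta t$.

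Let $I$ be either $[t-C_1M,t]$ or $[t,t+C_1M]$. We claim that, if the constant $C_1$ is large enough, there is $s\in I$ such that $f\ne0$ on $\Gamma_s$ and
$$\big|s-|z_j|\big|>1\ \text{ for all }j,\qquad|\sin(s+\arg G(s))|>\tfrac12.\tag{5.4}$$

The first condition defines a set $J\subset I$ with at most $n+1$ components and measure $|J|\ge C_1M-2n$. If the second condition failed throughout $J$, then $s+\arg G(s)$ would change by at most $\pi/3$ on each component. The total variation of $\arg G$ on $J$ is at most $CM$. Hence $|J|\le\pi(n+1)/3+CM$, which is impossible for large $C_1$. Since (5.4) is an open condition, we can also avoid the finitely many $s$ for which $f$ vanishes on $\Gamma_s$. This proves the claim.

For such $s$, (5.1) gives
$$\log|G|\ge-CM\log t\quad\text{on }\Gamma_s.\tag{5.5}$$

**Step 3: the argument principle.** We find the increment of $\arg f$ along $\Gamma_s$ in three parts.

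*The part $s^{-1/2}\le\theta\le\delta$.* By (5.2) the increment is $O(1)$.

*The part $-\delta\le\theta\le-s^{-1/2}$.* By condition 1 and (5.5),
$$\Big|\frac A{e^{iz}G}\Big|\le C\exp\big(-\tfrac12s|\theta|+CM\log t\big)\to0.\tag{5.6}$$
So the increment is that of $\arg(e^{iz}G)$, up to $O(1)$. It equals $s-s\cos\delta+O(M)$.

*The part $|\theta|\le s^{-1/2}$.* Here neither term of $f$ need dominate. We use Backlund's device of counting crossings of an axis (cf. [T, §9.4]), after removing a large positive factor. Put
$$q(\theta)=e^{is\cos\theta}\,(G/A)(se^{i\theta}).$$
For real $\theta$ we have $f/A=1+e^{-s\sin\theta}q(\theta)$. Thus $f/A$ is real exactly when $q$ is real.

By conditions 1 and 2, $q$ is holomorphic on the complex disc $|\theta|\le\frac12s^{-1/3}$, and $\log|q|\le Cs^{1/3}$ there. By (5.4), (5.5) and $A(s)\to1$,
$$|\operatorname{Im}q(0)|\ge\tfrac14|G(s)|\ge e^{-CM\log t}.$$
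Apply Jensen's inequality to $q(\theta)-\overline{q(\bar\theta)}$. The number of its zeros in $|\theta|\le s^{-1/2}$ is at most
$$\frac{Cs^{1/3}+CM\log t}{\log(s^{1/6}/2)}=O(M).$$
Between consecutive real zeros, $\arg(f/A)$ changes by at most $\pi$. Since $A\to1$, this part contributes $O(M)$.

Now complete $\Gamma_s$ to the boundary of a sector, truncated at a large fixed radius. By Step 1, the lower ray contributes $s\cos\delta+o(t^{1/3})$. The upper ray and the inner arc contribute amounts bounded in $t$. Hence $2\pi n_\delta(s)=s+O(M)$.

We have such an $s$ on each side of $t$, within distance $C_1M$. Monotonicity of $n_\delta$ gives (5.3), and hence (a).

**Step 4: proof of (b).** Suppose the disc contains no zero along a sequence $t\to\infty$. Then
$$v_t(w)=t^{-2/3}\log|f(t+t^{2/3}w)|$$
is harmonic in $|w|<\varepsilon$. These functions are uniformly bounded above by condition 1. By (5.2) they tend to $0$ where $\operatorname{Im}w>0$. Harnack's inequality and unique continuation give $v_t\to0$ locally uniformly in the whole disc.

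Fix $\delta$, choose $s$ as in Step 2, and take $z=s\exp(-i\varepsilon t^{-1/3}/2)$. The corresponding $w$ tends to $-i\varepsilon/2$. But (5.5) and (5.6) give $v_t(w)\ge\varepsilon/2-o(1)$, a contradiction. ∎

## 6. Proof of Theorem 1

**(a)** First assume $a=0$. By (2.4), $F$ is bounded in the lower half-plane. Apply Lemma 5 to $V_1=V$ and $V_2=0$, for which $B=2i\Phi$. It gives
$$\log|F(re^{i\theta})|=o(r^{1/2})\quad\text{for a.e. }\theta\in(-\pi,0).\tag{6.1}$$

*Away from the two rays.* In $\delta\le\arg\lambda\le4\pi/3-\delta$ we have $D\to1$ by (2.3) and (2.4). So there are finitely many resonances there.

In closed subsectors of $-2\pi/3<\arg\lambda<0$ we have $D/E=F+O(e^{-c|\lambda|^{3/2}})$. By (6.1) and Lemma 6, each contains $o(r^{1/2})$ resonances of modulus at most $r$.

*The positive axis.* Put $z=4k^3/3$. By (4.1), $D=A+e^{iz}G$, where
$$A=1-\frac1{2i}\int e_-V\psi\,dx,\qquad G=\frac1{2iE}\int e_+V\psi\,dx.$$
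Conditions 1 and 2 of Proposition 7 follow from (4.2) and (4.3). For condition 2, note that $\arg z\ge-|z|^{-1/3}$ implies $\operatorname{Im}k\ge-1$. On $\arg z\le-\delta$,
$$G=F+(D_--A)/E=F+O(e^{-c_\delta|z|}),$$
which gives condition 3. Taking $t=\frac43r^{3/2}$, we obtain $N_0(r)=\frac2{3\pi}r^{3/2}+o(r^{1/2})$.

*The ray $\arg\lambda=-2\pi/3$.* Put $k=e^{-i\pi/3}\,\overline{(3z/4)^{1/3}}$. Then $\bar E=e^{iz}$, so
$$\overline D=\overline{D_-}+e^{iz}\overline F.$$
The functions $A=\overline{D_-}$ and $G=\overline F$ are holomorphic in $z$ and bounded. They satisfy conditions 2 and 3 by (2.3) and (6.1). Hence $N_1(r)=\frac2{3\pi}r^{3/2}+o(r^{1/2})$.

*General $a$.* The resonances of $V$ are $\mu+a$, where $\mu$ runs over the resonances of $V(\cdot+a)$. Let $\theta_0=0$ and $\theta_1=-2\pi/3$, and take $\delta'<\delta$. If $|\arg\mu-\theta_j|<\delta'$, then
$$|\mu+a|=|\mu|+a\cos\theta_j+O(\delta')+o(1).$$
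The $\mu$ outside these two sectors contribute $o(r^{1/2})$. Therefore
$$N_j(r)=\frac2{3\pi}(r-a\cos\theta_j)^{3/2}+O(\delta'r^{1/2})+o(r^{1/2}).$$
Letting $\delta'\to0$ proves (a).

We record a consequence of Proposition 7(b). Translation changes $\sqrt\lambda$ by $O(|\lambda|^{-1/2})$, so for every $V$ as in Theorem 1(a),
$$\operatorname{dist}\big(R,\{k:D(k^2)=0\}\big)\to0\quad\text{as }R\to+\infty.\tag{6.2}$$

**(b)** Let $X$ be the Fréchet space of real smooth functions on $\mathbb R$ supported in $[0,1]$. Let $U_n$ be the set of $V\in X$ such that
$$N_V(r)<\tfrac4{3\pi}r^{3/2}-n\varepsilon(r)r^{1/2}\quad\text{for some }r>n.$$
By Hurwitz's theorem $N_V(r)$ is upper semicontinuous in $V$, so $U_n$ is open. By (a), it contains every nonzero $V\in X$ with $a>0$, so it is dense.

The sets $\{V:V\not\equiv0\text{ on }[0,1/n]\}$ are also open and dense. By Baire's theorem some $V$ lies in all these sets, and this $V$ proves (b). ∎

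## 7. Proof of Theorem 3

**(a)** Use the notation of Lemma 5. To the left of both supports, $\varphi_j=D_{V_j}u+\alpha_je_+$. To their right, $\psi_j=D_{V_j}e_++\beta_ju$. The coefficients $\alpha_j,\beta_j$ are Wronskians, hence entire. The Wronskians defining $\Phi$ and $\Psi$ are constant for $x\le a$ and $x\ge b$, respectively. So
$$\Phi=\alpha_2D_{V_1}-\alpha_1D_{V_2},\qquad\Psi=\beta_1D_{V_2}-\beta_2D_{V_1}.$$
Thus both vanish at the common resonances, to at least the common multiplicity.

We have $\Phi=\int(V_1-V_2)\varphi_1\varphi_2\,dx$. For $\lambda=k^2$ with $\operatorname{Im}k<0$, Taylor expansion gives, uniformly,
$$\sigma(a)=\tfrac23\operatorname{Im}k^3-a\operatorname{Im}k+O(1).$$
By (2.1) and (2.2), $e^{2iak-4ik^3/3}\Phi(k^2)$ is therefore bounded in $\operatorname{Im}k<0$. It is not identically zero, by Lemma 5. Its zeros satisfy the Blaschke condition
$$\sum\frac{|\operatorname{Im}k|}{1+|k|^2}<\infty.$$
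Outside $|\arg\lambda|<\delta$ we have $|\operatorname{Im}k|\ge|k|\sin(\delta/2)$. This proves the convergence claim, and so the bound $O(r^{1/2})$ outside that sector.

For the remaining resonances, use $\Psi=\int(V_2-V_1)\psi_1\psi_2\,dx$. By (4.3), $|\Psi(k^2)/E|\le Ce^{C|k|}$ for $|\arg k|\le\pi/4$. By Lemma 5 there is $\theta\in(0,1/100)$ with $\log|\Psi(k^2)/E|\ge-CR$ at $k=Re^{i\theta}$ for all large $R$.

Jensen's inequality in $|k-Re^{i\theta}|\le R/2$ gives $O(R)$ zeros in $|k-Re^{i\theta}|\le R/4$. For $R=(1.1)^j$, these smaller discs cover a neighbourhood of infinity in $|\arg k|<1/100$. Summing over $j$ proves (a).

**(b)** By (6.2), for large $n$ we can choose distinct resonances $k_n^2$ of $V$ with $k_n=\pi n/L+\delta_n$ and $\delta_n\to0$.

Let $b_n=L^{-1/2}e^{2\pi inx/L}$ on $I$, and $\widehat Q_n=\int_IQ\bar b_n\,dx$. For complex $Q$ in the unit ball of $L^2(I)$ define
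$$T_n(Q)=L^{-1/2}\nu(k_n)^{-2}\int_IQ(x)\,\psi_V(x,k_n^2)\,\psi_{V+Q}(x,k_n^2)\,dx.$$
If $T_n(Q)=0$, then $\psi_V$ and $\psi_{V+Q}$ are proportional to the right of the supports. There $\psi_V$ is a nonzero multiple of $u$, so $k_n^2$ is also a resonance of $V+Q$.

Put $P_n(Q)=T_n(Q)-\widehat Q_n$. By (4.3),
$$P_n(Q)=\sum_{l\ge1}\frac{(-2i\delta_n)^l}{l!}\,\widehat{(x^lQ)}_n+O(\|Q\|_2/n).$$
Bessel's inequality shows that, for a sufficiently large $m\ge1$,
$$\|(P_n(Q))_{n\ge m}\|_{\ell^2}\le\tfrac18\|Q\|_2.$$
Each $P_n$ is holomorphic in $Q$. By Cauchy's estimate, the map $Q\mapsto(P_n(Q))_{n\ge m}$ has Lipschitz constant at most $1/4$ on the ball of radius $1/2$.

Hence, for $0<\tau\le1/4$, the map
$$Q\mapsto\tau b_0-2\operatorname{Re}\sum_{n\ge m}P_n(Q)b_n$$
is a contraction of the closed real ball of radius $1/2$ into itself. Its fixed point satisfies $\widehat Q_0=\tau\ne0$, $\|Q\|_2\le2\tau$, and $T_n(Q)=0$ for all $n\ge m$. The number of these $n$ with $|k_n^2|\le r$ is $\frac L\pi r^{1/2}+O(1)$. ∎

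## 8. Proof of Theorem 2(b)

Put $J_V(r)=\frac1{2\pi}\int_{-\pi}^\pi\log|D_V(re^{i\theta})|\,d\theta$. Fix $\tau\in(0,1)$ with $2c\tau^{1/2}\le1/6$. Let $U_n$ be the set of real $V\in\mathcal V_c$ such that
$$J_V(r)>\Big(\frac8{9\pi}+\frac\tau{50}\Big)r^{3/2}\quad\text{for some }r>n.$$
These sets are open. Jensen's formula gives $J_V(r)=\int_1^rN_V(t)\,dt/t+\text{const}$. Hence any $V\in\bigcap U_n$ has the required property. By Baire's theorem it suffices to show that each $U_n$ is dense among the real elements of $\mathcal V_c$.

Let $V\ne0$ be real and compactly supported; such $V$ are dense. By Theorem 2(a), $J_V(r)\sim\frac8{9\pi}r^{3/2}$. For large $r$ put
$$y=-\tau r,\qquad\mu=e^{-2c|y|^{3/2}},\qquad Y(\lambda)=\mu\,\varphi(y,\lambda)\,e_+(y,\lambda).$$

Consider the arc $|\lambda|=r$, $-\pi/2\le\arg\lambda\le-\pi/6$. For $y\le x\le0$ we have $\operatorname{Im}(x-\lambda)\ge r/2$ and $|x-\lambda|\le2r$, so $\sigma'(x)\ge r^{1/2}/6$. Therefore
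$$-\sigma(y)\ge-\sigma(0)+\tfrac\tau6r^{3/2},\qquad-2\sigma(0)=h(\lambda)\geq0.$$
Also $|u(y)|\asymp r^{-1/4}e^{-\sigma(y)}$ on this arc.

To the left of the support, $\varphi=D_-u-\frac B{2i}e_-$ and $e_+=2iu+e_-$. On the arc, (2.1) and (2.3) now give $\varphi(y)\sim u(y)$ and $e_+(y)\sim2iu(y)$. By (3.1) and the choice of $\tau$,
$$\log|Y|\ge h+\tfrac\tau6r^{3/2}-O(\log r)\ge\log|D_V|+\tfrac\tau7r^{3/2}\quad\text{on the arc.}$$

For all complex $\xi,\zeta$,
$$\tfrac12\int_{-1}^1\log|\xi+t\zeta|\,dt\ge\log\max(|\xi|,|\zeta|)-C,$$
because $\frac12\int_{-1}^1\log|z+t|\,dt-\log^+|z|$ is bounded on $\mathbb C$. The arc is one sixth of the circle. Averaging over $t$, we find $t\in[-1,1]$ with
$$\frac1{2\pi}\int_{-\pi}^\pi\log|(D_V+tY)(re^{i\theta})|\,d\theta\ge J_V(r)+\frac\tau{42}r^{3/2}-C.\tag{8.1}$$

Let $Q_j=t\mu j\,\mathbf 1_{[y-1/j,\,y]}$. Differentiating $[\varphi_V,\psi_{V+Q_j}]$ gives
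$$D_{V+Q_j}=D_V+\int Q_j\varphi_V\psi_{V+Q_j}\,dx.$$
Since $K(y,y)=0$, we have $\psi_{V+Q_j}-e_+\to0$ uniformly on $\operatorname{supp}Q_j$. Thus $D_{V+Q_j}\to D_V+tY$ locally uniformly as $j\to\infty$. The circular means of the logarithms converge by the theorems of Jensen and Hurwitz.

By (8.1), $V+Q_j\in U_n$ when first $r$, and then $j$, is large. Finally,
$$\limsup_{j\to\infty}\|Q_j\|_{\mathcal V_c}\le e^{-c(\tau r)^{3/2}},$$
which is arbitrarily small. So $U_n$ is dense. ∎
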